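\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\xx}{\mathfrak x}
\newcommand{\ModL}{\mathrm{Mod}_p\mathrm{L}}

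\begin{document}

\title{Local cohomology with prescribed nonvanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every set of positive integers is the set of $j$ with $H^i_{A_+}(M)_{-j}\ne0$ for some graded module over a standard graded algebra whose base ring is a power series ring in five variables, and that no local base ring of smaller dimension has this property. In prime characteristic we determine the sets that occur in dimensions three and four.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how far tameness of local cohomology can fail.

Let $A=\bigoplus_{j\ge0}A_j$ be a standard graded algebra over a Noetherian ring $A_0$, and let $M$ be a finitely generated graded $A$-module. The components of $H^i_{A_+}(M)$ are finite $A_0$-modules and vanish in large degrees. We study the set
$$
E^i(M)=\{j>0 : H^i_{A_+}(M)_{-j}\ne0\}.
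$$
A set of positive integers {\em occurs over} $A_0$ if it equals $E^i(M)$ for some $A$, $M$ and $i$. The tameness problem of Brodmann and Hellus \cite{BrHe} asked whether $E^i(M)$ is always finite or cofinite. This is true over small base rings. See \cite{Br} for the history of the following result.

\begin{Theorem}[{\cite[Theorem 7.4]{CJR}}]
If $A_0$ is local and $\dim A_0\le2$, then $E^i(M)$ is finite or cofinite.
\end{Theorem}

Cutkosky and Herzog \cite{CH} found the first counterexample, with $\dim A_0=3$. Chardin, Cutkosky, Herzog and Srinivasan then gave examples in which $M=A$ is a normal Rees algebra.

\begin{Theorem}[\cite{CCHS}]
The set of even numbers occurs over a normal local ring of dimension $3$. If $p\ge11$ is a prime with $p\equiv2\pmod3$, then the nonperiodic set $\{j:(p+1)\mid j\}\cup\{p^t: t\text{ odd}\}$ occurs over a normal local ring of dimension $4$ and characteristic $p$.
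\end{Theorem}

These examples lead to a general question.

\medskip
\noindent{\bf Realization problem:} Which sets occur over a local ring of given dimension?
\medskip

Our answer uses two notions from the theory of computation. A set is {\em recursive} if an algorithm decides membership in it. For a prime $p$, a set $E$ belongs to $\ModL$ if there is a nondeterministic machine which, given $j$ in unary, works in space $O(\log j)$, halts on all paths, and has a number of accepting paths prime to $p$ exactly when $j\in E$.

\begin{Theorem}\label{main}
Let $K$ be any field.
\begin{enumerate}
\item[\rm(a)] Every set of positive integers occurs over $K[[x_1,\dots,x_5]]$.
\item[\rm(b)] Every set which occurs over a Noetherian local ring of dimension at most $4$ is recursive. In particular there are only countably many such sets, and the number $5$ in {\rm(a)} is optimal.
\item[\rm(c)] Let $K$ have characteristic $p>0$. A set occurs over some Noetherian local ring of characteristic $p$ and dimension at most $4$ if and only if it belongs to $\ModL$. It then occurs over $K[[x_1,x_2,x_3]]$.
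\end{enumerate}
If $K$ is infinite, the examples in {\rm(a)} and {\rm(c)} can be chosen with $M=A$ a normal domain.
\end{Theorem}

Lengths can be prescribed too. In Theorem \ref{dim3} we realize, over $K[x_1,x_2,x_3]$, every polynomially bounded function computable in space $O(\log j)$ as $j\mapsto\dim_KH^i_{A_+}(M)_{-j}$. This covers all four functions of \cite{CCHS}, over every field, as well as the characteristic function of the primes. If the base ring need not be local, then every function is a length function over a regular domain of dimension at most $4$ (Theorem \ref{nonlocal}), and here $4$ is optimal among regular rings (Corollary \ref{small}).

The examples for (a) with $E^i(M)$ infinite have infinitely many minimal primes. Local cohomology modules with infinitely many minimal primes were first constructed by Bhatt and Ma \cite{BM}. Theorem \ref{finitemin} shows that this phenomenon is unavoidable when $E^i(M)$ is not recursive.

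In characteristic zero and in mixed characteristic we do not obtain an exact description as in (c). Also, the index $i$ and the dimension of $A$ in our examples are much larger than in \cite{CCHS}.

Section \ref{S1} uses duality to pass from local cohomology to Ext modules. Section \ref{S2} contains the basic construction, which is applied in Section \ref{S3}. In Section \ref{S4} we turn the examples into normal domains and Rees algebras. The restrictions in small dimension are proved in Section \ref{S5}.

\section{Duality and realizable sequences}\label{S1}

Let $R$ be a Noetherian ring and $S=R[y_1,\dots,y_n]$ with the standard grading. For a finite graded free $S$-module $F$ put $F^\vee=\Hom_S(F,S(-n))$. We use the natural isomorphisms
\begin{equation}\label{dual}
H^n_{S_+}(F^\vee)_{-j}\cong\Hom_R(F_j,R),\qquad
H^i_{S_+}(M)\cong H_{n-i}(H^n_{S_+}(F_\bullet)),
\end{equation}
where $F_\bullet$ is a graded free resolution of $M$; see \cite[Section 1]{CCHS}.

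\begin{Definition}
A sequence $(H_j)_{j>0}$ of $R$-modules is {\em realizable} if there is a finitely generated graded module $N$ over a standard graded $R$-algebra with $H_j\cong\Ext^1_R(N_j,R)$ for all $j>0$.
\end{Definition}

Realizability is preserved by flat base change to a Noetherian ring.

\begin{Lemma}\label{transpose}
If $(H_j)$ is realizable, there are $n\ge6$ and a finitely generated graded module $M$ over $S=R[y_1,\dots,y_n]$ such that
$$
H^{n-2}_{S_+}(M)_{-j}\cong H_j\quad\text{for all }j>0.
$$
Moreover $M$ is a third syzygy and is locally free outside $V(y_1,\dots,y_6)$.
\end{Lemma}

\begin{proof}
View $N$ as a module over a polynomial ring $S$ in which six extra variables $y_1,\dots,y_6$ act as zero. Let $G_\bullet$ be a graded resolution of $N$ by finite free modules. Since $\Ext^l_S(N,S)=0$ for $l\le5$, the sequence $0\to G_0^\vee\to\dots\to G_6^\vee$ is exact. Hence $M=\Coker(G_2^\vee\to G_3^\vee)$ is a third syzygy with resolution $0\to G_0^\vee\to\dots\to G_3^\vee$. It is locally free outside $\Supp N$. By (\ref{dual}), $H^{n-2}_{S_+}(M)_{-j}$ is the first cohomology of $\Hom_R((G_\bullet)_j,R)$, which is $\Ext^1_R(N_j,R)$.
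\end{proof}

There is a partial converse.

\begin{Lemma}\label{converse}
For every finitely generated graded $S$-module $M$ and every $i$, there are finitely generated graded $S$-modules $N$ and $Z$ with exact sequences
$$
0\to\Ext^1_R(N_j,R)\to H^i_{S_+}(M)_{-j}\to\Hom_R(Z_j,R)\qquad(j\in\ZZ).
$$
\end{Lemma}

\begin{proof}
Resolve $M$ by finite graded free modules $F_l$. In the complex $F_{n-i-1}^\vee\to F_{n-i}^\vee\to F_{n-i+1}^\vee$, let $Z$ be the middle homology and $N$ the cokernel of the second map. By (\ref{dual}), $H^i_{S_+}(M)_{-j}$ is the middle cohomology of the $R$-dual of the degree $j$ part. Now apply the universal coefficient spectral sequence.
\end{proof}

\section{A method of realizing sequences}\label{S2}

Let $T$ be a Noetherian ring, $B$ a standard graded $T$-algebra and $W$ a finitely generated graded $B$-module. Suppose that $w_1,\dots,w_l\in W$ are homogeneous of the same degree and that $\lambda_1,\dots,\lambda_l$ are $a$-tuples of elements of $B_1$. We call the family
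$$
\lambda_1^\alpha w_1+\dots+\lambda_l^\alpha w_l\qquad(\alpha\in\NN^a)
$$
a {\em series of length} $l$.

\begin{Definition}
A graded $T$-module $Q$ is {\em elementary} if it is the quotient of some such $W$ by the $T$-span of finitely many series.
\end{Definition}

In general $Q$ is not a $B$-module. Finite direct sums of elementary modules are elementary: use $B\otimes_TB'$, with $B'_+W=0$ and $B_+W'=0$. A single homogeneous element is a series, with $a=0$. So if $T$ is a field, we may change an elementary module in finitely many degrees.

Most of our series arise as follows. For a finite set $\Delta\subset\ZZ^b$, let $j\Delta$ be the set of sums of $j$ elements of $\Delta$. The semigroup algebra of $\{(j,v):v\in j\Delta\}$ is standard graded. Let $W$ be the direct sum of these algebras for $\Delta_1,\dots,\Delta_r$, so that $W_j$ has a basis $e_{q,v}$ with $v\in j\Delta_q$. Then the elements
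\begin{equation}\label{lattice}
\sum_\mu c_\mu e_{q_\mu,\,L_\mu v+v_\mu}\in W_j\qquad(j\ge d,\ v\in(j-d)\Gamma)
\end{equation}
form a series whenever $c_\mu\in T$, the set $\Gamma$ is finite, each $L_\mu$ is linear with $L_\mu\Gamma\subset\Delta_{q_\mu}$, and $v_\mu\in d\Delta_{q_\mu}$.

Put $R=T[x_1,x_2,x_3]$, with the $x_h$ in degree zero, and $\xx=(x_1,x_2,x_3)$. We regard $T$-modules as $R$-modules killed by $\xx$. The next result says that, away from $V(\xx)$, the second syzygies of the $Q_j$ form a finitely generated graded module.

\begin{Proposition}\label{key}
Let $Q$ be elementary. There are an exact sequence $V\xrightarrow{\varphi}U\to Q\to0$ of graded $R$-modules with all $V_j$ and $U_j$ finite and free, and a graded submodule $N\subset\Ker\varphi$, such that
\begin{enumerate}
\item[\rm(i)] $N$ is a finitely generated graded module over a standard graded $R$-algebra;
\item[\rm(ii)] $(\Ker\varphi_j)/N_j$ is supported in $V(\xx)$ for all $j$.
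\end{enumerate}
\end{Proposition}

\begin{proof}
We first reduce to series of length one. Given a series $\sum\lambda_\mu^\alpha w_\mu$, adjoin new $a$-tuples of variables $z_\mu$ to $B$, and adjoin summands $T[z_\mu]e_\mu$ to $W$, with $\deg e_\mu=\deg w_\mu$. The $z_\mu$ act as zero on the other summands, and $B_+$ acts as zero on the new ones. Replace the given series by the series of length one
$$
(z_\mu+\lambda_\mu)^\alpha(e_\mu-w_\mu)=z_\mu^\alpha e_\mu-\lambda_\mu^\alpha w_\mu,\qquad
\Big(\sum_\mu z_\mu\Big)^\alpha\sum_\mu e_\mu=\sum_\mu z_\mu^\alpha e_\mu .
$$
The quotient does not change. A finitely generated graded $B$-submodule is also spanned by finitely many series of length one. So we may assume that $B=T[y_1,\dots,y_b]$ and that $W$ is free.

Let $U=W\otimes_TR$. Adding series which span $\xx U$, and padding tuples with zeros, we obtain
$$
Q=U\Big/\sum_{\nu=1}^rR[\lambda_{\nu1},\dots,\lambda_{\nu a}]\,w_\nu ,
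$$
where the $\lambda_{\nu l}$ are linear forms in $y$ and the denominator contains $\xx U$.

Introduce variables $u_l$, $X_{hl}$, $Y_{hk}$ of degree one, for $1\le l\le a$, $1\le h\le3$ and $1\le k\le b$. Set $P=R[u,Y]$ and $S=R[X,Y]$. Define $R$-algebra maps $S\xrightarrow{\tau_\nu}P\xrightarrow{\sigma_\nu}R[y]$ by
\begin{align*}
\tau_\nu(Y_{hk})&=Y_{hk}, & \tau_\nu(X_{hl})&=x_hu_l-\lambda_{\nu l}(Y_{h1},\dots,Y_{hb}),\\
\sigma_\nu(Y_{hk})&=x_hy_k, & \sigma_\nu(u_l)&=\lambda_{\nu l}(y).
\end{align*}
Let $V=\bigoplus_\nu P(-\deg w_\nu)$ and $\varphi(p_1,\dots,p_r)=\sum\sigma_\nu(p_\nu)w_\nu$. Monomials involving $Y$ map into $\xx U$, so $\Coker\varphi=Q$.

The composite $\sigma_\nu\tau_\nu$ sends $X_{hl}$ to $0$ and $Y_{hk}$ to $x_hy_k$, and hence does not depend on $\nu$. Let $S$ act on $U$ through this map, and on the $\nu$-th summand of $V$ through $\tau_\nu$. Then $\varphi$ is $S$-linear. Each $\tau_\nu$ becomes surjective when any one $x_h$ is inverted. Thus the finitely generated $S$-submodule $V'=\bigoplus_\nu\tau_\nu(S)(-\deg w_\nu)$ agrees with $V$ outside $V(\xx)$. Take $N=V'\cap\Ker\varphi$.
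\end{proof}

\begin{Theorem}\label{realize}
Let $T$ be a Noetherian domain and let $Q$, $Q'$ be elementary.
\begin{enumerate}
\item[\rm(a)] The sequence $\Hom_T(Q_j,T)$ is realizable over $T[x_1,x_2,x_3]$.
\item[\rm(b)] If $Q_j$ and $Q'_j$ are torsion modules for all $j>0$, then so is the sequence $\Ext^1_T(Q_j\otimes_TQ'_j,T)$, and it is realizable over $T[x_1,x_2,x_3]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
A map of finite $R$-modules which is an isomorphism outside $V(\xx)$ induces an isomorphism on $\Ext^1_R(-,R)$, because $\xx$ has grade $3$. Also $\Ext^{l+3}_R(-,R)\cong\Ext^l_T(-,T)$ on $T$-modules. With the notation of Proposition \ref{key} we get
$$
\Ext^1_R(N_j,R)\cong\Ext^1_R(\Ker\varphi_j,R)\cong\Ext^3_R(Q_j,R)\cong\Hom_T(Q_j,T),
$$
which proves (a).

For (b), the torsion assertion is clear. Construct $\varphi'$ and $N'$ from $Q'$. The Segre product $\bigoplus_{j\ge0}N_j\otimes_RN'_j$ is finitely generated over a standard graded $R$-algebra. Fix $j>0$. Let $D^0\to D^1\to D^2$ be the tensor product of the two-term complexes $\varphi_j$ and $\varphi'_j$, with cycles $Z^l$ and boundaries $B^l$. Then $H^2(D)=Q_j\otimes Q_j'$.

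Both maps are split surjective outside $\Supp Q_j\cup\Supp Q'_j$, a closed subset of $V(\xx)$ of grade at least $4$. Hence $H^1(D)$ has grade at least $4$, and $N_j\otimes N'_j\to Z^0$ is an isomorphism outside $V(\xx)$. Therefore
\begin{align*}
\Ext^1_R(N_j\otimes N'_j,R)&\cong\Ext^1_R(Z^0,R)\cong\Ext^2_R(B^1,R)\cong\Ext^2_R(Z^1,R)\\
&\cong\Ext^4_R(Q_j\otimes Q'_j,R)\cong\Ext^1_T(Q_j\otimes Q'_j,T).\qedhere
\end{align*}
\end{proof}

For $s,t\in T$, the module with components $T/(s-t^j)$ is elementary. It is the quotient of $T[y]$ by the series $y^\alpha s-(ty)^\alpha$. We use it twice below.

\section{Arbitrary behavior of local cohomology}\label{S3}

Throughout this section $K$ is any field. Together with Lemma \ref{transpose}, the first theorem proves Theorem \ref{main}(a).

\begin{Theorem}\label{allsets}
For every set $E$ of positive integers there is a realizable sequence $(H_j)$ over $K[[x_1,\dots,x_5]]$ with $E=\{j:H_j\ne0\}$.
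\end{Theorem}

We store $E$ in two elements of $T=K[[s,t]]$. For this we enumerate the integer Laurent polynomials by a recursion on digits, as for the regular sequences of \cite{AS}. Let $(a_k,b_k,c_k)$, for $k=1,2,3,4$, be the triples
$$
(s,0,1),\qquad(t,0,1),\qquad(-1,0,st),\qquad(1,1,1),
$$
and define
$$
p_0=0,\qquad p_{4n+k}=(a_kp_n+b_k)/c_k\qquad(n\ge0,\ 1\le k\le4).
$$
The set of all $p_n$ is stable under multiplication by $s$, $t$ and $-1/(st)$, and hence by every $\mu=\pm s^at^b$ with $a,b\in\ZZ$. It is stable under adding $1$, and hence under $p\mapsto\mu(\mu^{-1}p+1)=p+\mu$. So it contains $\ZZ[s,t]$.

For $g\in T[1/st]$ write $g|_j=g(t^j,t)\in K((t))$, and put
$$
E(g)=\{j>0: g|_j=p_m|_j\text{ for some }m\le j\}.
$$
If $g$ is one of the $p_m$, in particular if $g$ is a polynomial with integer coefficients, then $E(g)$ is cofinite.

\begin{Lemma}\label{series}
For every set $E$ of positive integers there are $g_0,g_1\in T$ such that $E=E(g_0)\cup E(g_1)$ and neither $E(g_0)$ nor $E(g_1)$ is cofinite.
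\end{Lemma}

\begin{proof}
Start with $n_0=d_0=0$, $h_{-1}=h_0=0$ and $J_{-1}=J_0=\emptyset$. For $k\ge1$ we construct $n_k$, $J_k$ and a polynomial $h_k$ with integer coefficients such that
\begin{equation}\label{stage}
E(h_k)\cap[1,n_k]=J_k .
\end{equation}
Choose $n_k>n_{k-1}$ so that $E(h_{k-1})$ contains all $j>n_k$. Set
$$
J_k=J_{k-2}\cup\big(E\cap(n_{k-1},n_k]\big),\qquad
h_k=h_{k-2}+t^{d_k}\prod_{j\in J_k}(s-t^j),
$$
where $d_k>d_{k-1}$ is still to be chosen.

We have $J_k\subset E(h_{k-2})$, by induction and the choice of $n_{k-1}$; for $k=1$ use $p_0=0$. Since $h_k|_j=h_{k-2}|_j$ for $j\in J_k$, it follows that $J_k\subset E(h_k)$. If $j\le n_k$ and $j\notin J_k$, then different values of $d_k$ give different values of $h_k|_j$, and only finitely many of these put $j$ in $E(h_k)$. So (\ref{stage}) holds for large $d_k$. For $k\ge3$ we also require that $d_k$ exceed the orders of the finitely many nonzero series
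$$
h_{k-2}|_j-p_m|_j\qquad(j\le n_{k-2},\ j\notin J_{k-2},\ m\le j).
$$

For $\epsilon=0,1$ let $g_\epsilon$ be the limit of the $h_k$ with $k\equiv\epsilon\pmod2$. For such a $k\ge1$, the difference $g_\epsilon-h_k$ is divisible by $t^{d_{k+2}}$ and vanishes on $s=t^j$ for all $j\in J_k$. By the last requirement, $E(g_\epsilon)\cap[1,n_k]=J_k$. Thus $E(g_\epsilon)$ agrees with $E$ on the intervals $(n_{k-1},n_k]$ with $k\equiv\epsilon$, and misses all the other intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allsets}]
For $g\in T$, let $Q(g)_j$ be the $T$-module with generators $e_{n,m}$ and $f_m$, where $0\le n\le4j$ and $0\le m\le j$, and with relations
$$
e_{0,m}=0,\qquad e_{m,m}=gf_m,\qquad
c_ke_{4n+k,m}=a_ke_{n,m}+b_kf_m\quad(0\le n<j,\ 1\le k\le4).
$$
These relations have the form (\ref{lattice}), with $\Delta_1=\{0,\dots,4\}\times\{0,1\}$ and $\Delta_2=\{0,1\}$. For the first two families take $d=0$ and $\Gamma=\{0,1\}$. For the third take $d=1$ and $\Gamma=\{0,1\}^2$, and write $(n,m)=v+(0,\delta)$ with $\delta\in\{0,1\}$. So $Q(g)$ is elementary.

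After inverting $st$, the first and third families say exactly that $e_{n,m}=p_nf_m$. Hence
\begin{equation}\label{Qg}
Q(g)_j[1/st]\cong\bigoplus_{m=0}^jT[1/st]/(g-p_m).
\end{equation}

Take $g_0,g_1$ from Lemma \ref{series}, and let $Q=Q(g_0)\oplus Q(g_1)$ and $Q'_j=T/(s-t^j)$. Neither $g_\epsilon$ is equal to any $p_m$, so $Q_j$ is torsion by (\ref{Qg}). By Theorem \ref{realize}(b), the sequence
$$
H_j=\Ext^1_T(Q_j\otimes Q'_j,T)\cong\Hom_{Q'_j}(Q_j\otimes Q'_j,Q'_j)
$$
is realizable over $T[x_1,x_2,x_3]$. Since $Q'_j\cong K[[t]]$, we have $H_j\ne0$ if and only if $Q_j\otimes_TK((t))\ne0$, where $s\mapsto t^j$. By (\ref{Qg}) this means that $j\in E(g_0)\cup E(g_1)=E$. Finally, $H_j$ is killed by $\xx$, so it is unchanged by the flat base change to $K[[s,t,x_1,x_2,x_3]]$.
\end{proof}

Without the local hypothesis, one dimension can be saved and the lengths are arbitrary.

\begin{Theorem}\label{nonlocal}
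For every function $f\colon\ZZ_{>0}\to\NN$ there are a principal ideal domain $T\supset K$ and a realizable sequence $(H_j)$ over $T[x_1,x_2,x_3]$ such that $H_j$ has length $f(j)$ for all $j>0$.
\end{Theorem}

\begin{proof}
Let $J=\{j:f(j)>0\}$ and $L=K(s,t,\pi_1,\pi_2,\dots)$. For $j\in J$, let $v_j$ be the monomial valuation of $L$ in the variables $s-t^j$ and $\pi_j$, with values $f(j)$ and $1$, which is trivial on $K(t,\pi_l:l\ne j)$. Let $T$ be the intersection of the valuation rings of the $v_j$ in $L$.

A nonzero polynomial has positive value under $v_j$ only if it involves $\pi_j$ or is divisible by $s-t^j$. So every nonzero element of $T$ is a unit times a finite product of the prime elements $\pi_j$, $j\in J$. Given nonzero $a,b\in T$, for large $l$ we have $v_j(a+\pi_lb)=\min\{v_j(a),v_j(b)\}$ for all $j\in J$. Thus $(a,b)$ is principal, and $T$ is a principal ideal domain.

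For $l\ne j$ we have $v_l(s-t^j)=0$. So $Q_j=T/(s-t^j)$ has length $f(j)$. Apply Theorem \ref{realize}(b) with $Q'=Q$.
\end{proof}

We turn to dimension three.

\begin{Theorem}\label{dim3}
The sequence $(K^{f(j)})_{j>0}$ is realizable over $K[x_1,x_2,x_3]$, and hence over $K[[x_1,x_2,x_3]]$, in each of the following cases.
\begin{enumerate}
\item[\rm(a)] The function $f$ is polynomially bounded and computable in space $O(\log j)$.
\item[\rm(b)] $K$ has characteristic $p$, and $f$ is the characteristic function of a set in $\ModL$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Intervals will denote sets of integers. Consider a nondeterministic machine with inputs $j$ and $m\in[0,j]^c$ which works in space $O(\log j)$ and halts on all paths. Let $w(j,m)$ be its number of accepting paths. We claim that there is an elementary $K$-module $Q$ with
\begin{equation}\label{count}
\dim_KQ_j=\#\{m\in[0,j]^c: w(j,m)=0\text{ in }K\}\qquad(j>0).
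\end{equation}
It suffices to arrange this for large $j$.

The work tape can be stored in a fixed number of counters with values in $[0,j]$. This is the standard simulation by multihead automata \cite{Ha}. It is deterministic between two choices of the original machine, so it preserves $w$. We may therefore assume that the machine has the following form.
\begin{itemize}
\item A configuration is a pair $(q,v)$, with $q$ in a finite set and $v\in[0,j]^b$. The initial one is $(q_0,(m,0))$.
\item A step changes each counter by at most one. The available steps depend only on $q$ and on which counters equal $0$ or $j$.
\item There is no infinite run from any configuration. This is arranged by using further counters as a clock.
\end{itemize}
Let $Q_j$ have generators $e_{q,v,m}$ and $f_m$, subject to these relations:
\begin{itemize}
\item $e_{q,v,m}=f_m$ if $q$ accepts, and $e_{q,v,m}=0$ if $q$ rejects;
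\item $e_{q,v,m}=\sum e_{q',v',m}$ otherwise, the sum being over the available steps;
\item $e_{q_0,(m,0),m}=0$.
\end{itemize}
As all runs are finite, the first two families express each $e_{q,v,m}$ as $f_m$ times the number of accepting paths from $(q,v)$. So $Q_j\cong\bigoplus_mK/w(j,m)K$.

Now prescribe which counters equal $0$, equal $j$, or lie strictly between. For $j\ge2$, the corresponding pairs $(v,m)$ form a finite union of sets $v_0+(j-2)\Gamma$. Here $\Gamma$ is the vertex set of a face of the unit cube, $v_0\in[0,2]^{b+c}$, and the counter coordinates of $v_0$ are $0$, $2$ or $1$ respectively. An available step keeps $v_0$ inside $[0,2]^{b+c}$. So the first two families have the form (\ref{lattice}) with $d=2$. The third has this form with $d=0$. This proves the claim.

In case (a), choose $c$ with $f(j)\le(j+1)^c$, and use a deterministic machine which rejects exactly the first $f(j)$ tuples $m$ in lexicographic order. In case (b), take $c=0$ and a machine for the complement of the set; the class $\ModL$ is closed under complement \cite{BDHM}. Now apply (\ref{count}) and Theorem \ref{realize}(a) with $T=K$.
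\end{proof}

\section{Normal domains and Rees algebras}\label{S4}

To replace $M$ by a ring we use a Bourbaki sequence, following Evans and Griffith \cite{EG}. This shifts the degrees, and a Veronese subring will undo the shift.

\begin{Proposition}\label{normal}
Let $R$ be a regular local ring with infinite residue field $k$, and let $(H_j)$ be realizable over $R$. For every large integer $c$ there are a standard graded normal domain $A$ with $A_0=R$ and an integer $i\ge2$ such that $H^i_{A_+}(A)_{-j}\cong H_{c(2j+1)}$ for all $j>0$.
\end{Proposition}

\begin{proof}
Take $S$ and $M$ from Lemma \ref{transpose}, and suppose that $M$ is generated in degrees less than $e$. Let $r$ be its rank, write $\det M=S(c_0)$, and put $c=c_0+(r-1)e$. Adding a summand $S(1-e)$ preserves the properties of $M$ and raises $c$ by one. So we may assume that $c$ is any given large integer, that $r\ge2$ and that $M_{-c}=0$.

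Let $X=\Proj S$ and $X^\circ=X\setminus V(y_1,\dots,y_6)$, and let $X_k$, $X^\circ_k$ be their closed fibers. Since $M_e=S_1M_{e-1}$, the space $M_e\otimes k$ generates the first order jets of the vector bundle $\widetilde M(e)$ at every geometric point of $X^\circ_k$. Let $\alpha\colon S(-e)^{r-1}\to M$ be given by lifts of general elements of $M_e\otimes k$. We use the Bertini theorem for such sections (see \cite{Kl}): on $X^\circ_k$, the map $\alpha$ has corank at least two only in codimension at least $6$, and elsewhere its degeneracy scheme is empty or smooth of codimension two.

Consider the open set of points of $X^\circ$ at which $\alpha$ is split injective, or has corank one and a degeneracy scheme which is smooth over $R$ of codimension two. By the Jacobian criterion, its complement meets $X_k$ in codimension at least $6$. As $X$ is proper over $R$, the complement has codimension at least $6$ in $X$.

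It follows that $\alpha$ is injective, and that $I=\Coker\alpha$ has the following description outside a closed set $Z\subset\Spec S$ of codimension at least $6$. Locally, $I$ is isomorphic either to $S$ or to the ideal of a regular subscheme of codimension two. For $\pp\in Z$ we have $\depth I_\pp\ge3$, since $M$ is a third syzygy. Thus $I$ is torsion free of rank one. As $S$ is factorial, $I\cong J(c)$ for a graded ideal $J$ of height at least two, and $J_0=I_{-c}=0$.

The ring $A'=S/J$ is regular outside $Z$ and has depth at least two at the primes in $Z$. By Serre's criterion it is normal. It is a domain because $A'_0=R$ has no nontrivial idempotents. Free modules have local cohomology only in cohomological degree $n$, so
$$
H^{n-3}_{S_+}(A')_{-j}\cong H^{n-2}_{S_+}(J)_{-j}\cong H^{n-2}_{S_+}(M)_{-j-c}\cong H_{j+c}.
$$
Take $i=n-3$ and $A=\bigoplus_jA'_{2cj}$.
\end{proof}

\begin{Corollary}\label{rings}
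Let $K$ be infinite. The sets of Theorem \ref{allsets} and the functions of Theorem \ref{dim3} are obtained from $H^i_{A_+}(A)$, with $i\ge2$ and $A$ a standard graded normal domain over $K[[x_1,\dots,x_5]]$ and $K[[x_1,x_2,x_3]]$ respectively.
\end{Corollary}

\begin{proof}
Given $f$, put $\tilde f(2^a(2j+1))=f(j)$ for $a\ge0$ and $j>0$, and $\tilde f(2^a)=0$. Treat a set as its characteristic function. The hypotheses of Theorem \ref{dim3} pass from $f$ to $\tilde f$. Realize $\tilde f$, and take $c$ to be a power of two in Proposition \ref{normal}.
\end{proof}

The passage to Rees algebras adapts the K\"unneth argument of \cite[Sections 3 and 4]{CCHS}. It enlarges the base ring.

\begin{Theorem}\label{rees}
Let $K$ be infinite. Each set and each function in Corollary \ref{rings} is obtained from $H^l_{\RR_+}(\RR)$ for some $l$, where $\RR$ is the Rees algebra of an ideal in a normal Noetherian local domain containing $K$, and $\RR$ is normal.
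\end{Theorem}

\begin{proof}
Take $A$ and $i$ from Corollary \ref{rings}, and embed $Y=\Proj A$ in $\PP^b_{A_0}$. Choose $h>\max\{b,i\}$ with $h+2\ne0$ in $K$. Let $Z$ be the product of $\PP^{2h}_K$ and the Fermat hypersurface of degree $h+2$ in $\PP^{h+1}_K$. The coordinate ring $G$ of its Segre embedding is a geometrically normal, geometrically integral $K$-algebra. For $0<l<2h$ and $a\in\ZZ$, the only nonzero group $H^l(Z,\OO(a))$ is $H^h(Z,\OO)=K$. Set
$$
\RR=\bigoplus_{n\ge0}\RR_n,\qquad \RR_n=\bigoplus_{m\ge0}A_{m+2n}\otimes_KG_{m+n}.
$$
This is a standard bigraded $A_0$-algebra. It consists of the components of the normal domain $A\otimes_KG$ whose bidegrees lie in a rational cone, so $\RR$ and $\RR_0$ are normal. For $0\ne\xi\in G_1$ we have $\xi\RR_1\subset\RR_0$, and $\RR$ is the Rees algebra of this ideal. By the K\"unneth formula,
\begin{align*}
H^{h+i}_{\RR_+}(\RR)_{-j}&\cong\bigoplus_{m\ge0}H^{h+i-1}(Y\times_KZ,\OO(m-2j,m-j))\\
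&\cong H^{i-1}(Y,\OO(-j))\cong H^i_{A_+}(A)_{-j},
\end{align*}
since only $m=j$ contributes. Localizing $\RR_0$ at its graded maximal ideal does not change these modules.
\end{proof}

\section{Restrictions over base rings of small dimension}\label{S5}

Fix $A$, $M$ and $i$, and write $H_j=H^i_{A_+}(M)_{-j}$. We first show that the vanishing of the components of finite length depends on only finitely many data.

\begin{Proposition}\label{finitelength}
Let $A_0$ be local. There is a recursive set $E_0$ such that, whenever $j>0$ and $H_j$ has finite length, $H_j\ne0$ if and only if $j\in E_0$. If $A_0$ has prime characteristic $p$, we can take $E_0$ in $\ModL$.
\end{Proposition}

\begin{proof}
By completion and Cohen's theorem, we may assume that $A=R[y_1,\dots,y_n]$, where $R$ is a power series ring over a field or over a Cohen ring. In characteristic $p$ we take $R$ of characteristic $p$ and put $\Lambda=\FF_p$. Otherwise we take $R$ of characteristic zero and put $\Lambda=\ZZ$. Let $d=\dim R$.

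The map $\Lambda\to R$ is regular. By Popescu's theorem \cite{Po}, $R$ is a filtered colimit of smooth $\Lambda$-algebras. So the three terms of a free resolution of $M$ which compute $H^i$ in (\ref{dual}) come from a graded complex of finite free $B[y]$-modules, with $B$ smooth of finite type over $\Lambda$. Applying $H^n_{(y)}(-)_{-j}$ gives complexes $C_j$ of finite free $B$-modules, in homological degrees $2,1,0$, with
$$
H_j\cong H_1(C_j\otimes_BR).
$$
Let $P_j=H_0(C_j)$, and let $\qq\subset B$ be the contraction of the maximal ideal of $R$. Define
$$
E_0=\{j>0: H_1(C_j)_\qq\ne0\ \text{ or }\ \pd_{B_\qq}(P_j)_\qq>d\}.
$$

We need the following rigidity. Let $B'\to R'$ be a local map of regular local rings and $P$ a finite $B'$-module. If $\Tor_1^{B'}(P,R')=0$, then $\Tor_l^{B'}(P,R')=0$ for all $l>0$. Indeed, by \cite{AFH} the map to $\widehat{R'}$ factors as a flat local map $B'\to B''$ with regular closed fiber, followed by a surjection. Then $B''$ is regular, and the kernel of the surjection is generated by a regular sequence. The completed Tor modules are thus Koszul homology modules of $P\otimes B''$, and Koszul homology is rigid.

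Now suppose that $H_j$ has finite length, and consider the exact sequence
$$
\Tor^B_2(P_j,R)\to H_1(C_j)\otimes_BR\to H_j\to\Tor^B_1(P_j,R)\to0 .
$$
By rigidity at the nonmaximal primes of $R$, every $\Tor_l^B(P_j,R)$ with $l>0$ has finite length.

If $H_j=0$, then all these Tor modules vanish, again by rigidity. Hence $H_1(C_j)_\qq=0$, and $\pd_{B_\qq}(P_j)_\qq=\pd_R(P_j\otimes R)\le d$. So $j\notin E_0$.

Conversely, let $j\notin E_0$. Tensoring the minimal resolution of $(P_j)_\qq$ with $R$ gives a free complex of length at most $\depth R$ whose higher homology has finite length. By the acyclicity lemma \cite{PS} this homology vanishes. The exact sequence gives $H_j=0$.

It remains to decide membership in $E_0$. Write $B$ as a quotient of $\Lambda[z_1,\dots,z_m]$. The matrices of $C_j$ are indexed by monomials, and their entries come from a fixed finite set. They can be written down in space $O(\log j)$. We have $j\in E_0$ exactly when $\qq$ contains the annihilator of $H_1(C_j)$ or that of $\Tor^B_{d+1}(P_j,B/\qq)$. These annihilators are found by a number of syzygy computations over $\Lambda[z]$ which is independent of $j$. Syzygies and ideal membership are computable over $\Lambda[z]$ \cite[Chapter 4]{AL}, so $E_0$ is recursive.

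Let $\Lambda=\FF_p$. By Hermann's bound \cite[Section 3]{As}, the kernel of a matrix with $a$ rows and entries of degree at most $\delta\ge1$ is generated in degrees at most $(2a\delta)^{2^m}$. Since $m$ is fixed, each syzygy computation amounts to finding the null space of a matrix over $\FF_p$ of size polynomial in $j$. Membership in the fixed ideal $\qq$ is likewise a linear system of polynomial size. Null spaces and solvability over $\FF_p$ are computable in logarithmic space with an oracle in $\ModL$ \cite{BDHM}. Such computations can be composed a fixed number of times, and a set which they decide belongs to $\ModL$ \cite{HRV}. Hence $E_0\in\ModL$.
\end{proof}

\begin{Theorem}\label{finitemin}
Let $A_0$ be any Noetherian ring. If the minimal primes of the modules $H_j$, $j>0$, form a finite set, then $E^i(M)$ is recursive. It belongs to $\ModL$ if $A_0$ has prime characteristic $p$.
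\end{Theorem}

\begin{proof}
For each $\pp$ in this finite set, let $E_\pp$ be the set which Proposition \ref{finitelength} provides over $(A_0)_\pp$. If $H_j=0$, then $j$ lies in no $E_\pp$. If $H_j\ne0$ and $\pp$ is a minimal prime of $H_j$, then $j\in E_\pp$. So $E^i(M)=\bigcup E_\pp$. Both classes are closed under finite unions.
\end{proof}

Brodmann and Jahangiri \cite{BJ} proved the finiteness in the next lemma, for $j\gg0$, under additional hypotheses, for example when $M$ is torsion free over a domain essentially of finite type over a field. We need it for all $M$.

\begin{Lemma}\label{height3}
Let $A_0=G$ be the quotient of a regular ring $R$ by a regular sequence of length $c\ge0$. Only finitely many primes of $G$ of height at most $3$ are minimal primes of some $H_j$.
\end{Lemma}

\begin{proof}
We may assume that $A=G[y_1,\dots,y_n]$. Take $N$ from Lemma \ref{converse}. Let $\pp$ be a minimal prime of $H_j$ of height $1$, $2$ or $3$. A module of the form $\Hom_G(Z_j,G)_\pp$ has no nonzero submodule of finite length. So $\pp$ is a minimal prime of $\Ext^1_G(N_j,G)$.

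By local duality, a prime of height one lies in the support of $\Ext^1_G(N_j,G)$ exactly when it is associated to $N_j$. This disposes of height one, since $N$ has only finitely many associated primes over $G$.

Let $\pp$ have height $2$ or $3$, and let $\bar N$ be $N$ modulo its $G$-torsion. No height one prime contained in $\pp$ is associated to $N_j$. So the torsion of $(N_j)_\pp$ has grade at least two, and $\Ext^1_G(\bar N_j,G)_\pp\cong\Ext^1_G(N_j,G)_\pp$. At a prime strictly contained in $\pp$, the ring has dimension at most two, and $\bar N_j$ is torsion free with $\Ext^1_G(\bar N_j,G)=0$. By local duality, $\bar N_j$ is zero or maximal Cohen--Macaulay there. At $\pp$ it is neither. By the Auslander--Buchsbaum formula, $\pp$ is therefore a minimal element of
$$
X_j=\{\pp\in\Spec G:\Tor^R_{c+1}(\bar N_j,k(\pp))\ne0\}.
$$

For any $\qq\in\Spec G$, the modules $\Tor^R_l(\bar N,G/\qq)$ with $l\le c+1$ are finitely generated over $(G/\qq)[y]$. By generic freeness they become free over $G/\qq$ after inverting one element $u\notin\qq$. Their graded components are then projective. So for all $j$ and all $\pp\supset\qq$ with $u\notin\pp$,
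$$
\Tor^R_{c+1}(\bar N_j,k(\pp))\cong\Tor^R_{c+1}(\bar N_j,G/\qq)\otimes k(\pp).
$$
Hence each $X_j$ either contains or misses the set $V(\qq)\setminus V(u)$. By Noetherian induction, finitely many such sets cover $\Spec G$. Every minimal element of every $X_j$ is the generic point of one of them.
\end{proof}

\begin{Corollary}\label{small}
Let $A_0$ be a Noetherian local ring of dimension at most $4$, or a regular ring of dimension at most $3$. Then $E^i(M)$ is recursive. It belongs to $\ModL$ if $A_0$ has prime characteristic $p$.
\end{Corollary}

\begin{proof}
The regular case follows from Lemma \ref{height3} and Theorem \ref{finitemin}. In the local case we may complete, and write $A_0=R/\mathfrak a$ with $R$ regular local, of characteristic $p$ if $A_0$ is. Let $G$ be the quotient of $R$ by a maximal regular sequence in $\mathfrak a$, and view $M$ as a module over a polynomial ring over $G$. Then $\dim G=\dim A_0\le4$, so every nonmaximal prime of $G$ has height at most $3$. The same two results apply.
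\end{proof}

Corollary \ref{small} proves Theorem \ref{main}(b) and one direction of (c). The other direction follows from Theorem \ref{dim3}(b) and Lemma \ref{transpose}. The statement about normal domains is Corollary \ref{rings}.

\end{document}
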